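\documentclass[oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem*{thm*}{Theorem}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\begin{document}

\title{Isoperimetry and Poincar\'e inequalities for $\alpha$-concave functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a Kannan--Lov\'asz--Simonovits type theorem for Borell's whole class of convex measures, that is, for $\alpha$-concave densities on $\R^n$ with $\alpha\ge-\frac1n$. In this class half-spaces can be worse than the best cut by a factor $\sqrt n$. We show that Euclidean balls are always optimal up to a universal constant. The proof reduces the problem to the recently settled log-concave case. We then obtain isoperimetric, thin shell and weighted Poincar\'e inequalities for isotropic convex measures, with optimal dependence on both $n$ and $\alpha$.
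\end{abstract}

\maketitle

\section{\label{sec:intro}Isoperimetry and $\alpha$-concave functions}

Let $\mu$ be a probability measure on $\R^n$. The boundary measure of a Borel set $A$ is
\[
\mu^+(A)=\liminf_{\varepsilon\to0^+}\frac{\mu(A_\varepsilon\setminus A)}{\varepsilon},
\]
where $A_\varepsilon$ is the Euclidean $\varepsilon$-neighborhood of $A$. The isoperimetric problem asks how small $\mu^+(A)$ can be, given the value of
\[
s(A)=\min\{\mu(A),1-\mu(A)\}.
\]
Exact minimizers are almost never known, so one looks for a simple family of sets which is optimal up to a constant. Throughout, $c$ and $C$ denote positive universal constants, which may change from line to line.

For log-concave measures, Kannan, Lov\'asz and Simonovits conjectured in \cite{KLS} that half-spaces form such a family. Their conjecture was recently settled. We will use it in the following equivalent form, proved by Balasubramanian and Kasiviswanathan in \cite{BK}:

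\begin{thm*}[KLS]
Let $Y$ be a random vector in $\R^n$ with a log-concave density, and let $\sigma^2$ be the largest eigenvalue of $\Cov Y$. Then every Lipschitz function $\psi$ satisfies
\[
\Var\psi(Y)\le25\,\sigma^2\,\E|\nabla\psi(Y)|^2 .
\]
\end{thm*}

Log-concavity is only one point on a scale of convexity assumptions:

\begin{defn}
Fix $\alpha<0$ and put $\beta=-\frac1\alpha$. A function $f:\R^n\to[0,\infty)$ is \emph{$\alpha$-concave} if $f=V^{-\beta}$ for a convex function $V:\R^n\to(0,\infty]$. If $\alpha\ge-\frac1n$, a probability measure with such a density is called a \emph{convex measure of index} $r=\beta-n\ge0$.
\end{defn}

By Borell's theorem \cite{Borell75}, these are exactly the full-dimensional probability measures which satisfy the Brunn--Minkowski inequality with exponent $-\frac1r$. They have finite moments of all orders below $r$, and in general no more. A log-concave measure is a convex measure of every index.

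In \cite{Rotem}, Rotem developed support functions and mean width for $\alpha$-concave functions. From the resulting Urysohn inequality he derived a weighted Poincar\'e inequality for one particular function, $G_\alpha(x)=(1+|x|^2/2\beta)^{-\beta}$, which is the analogue of the Gaussian. We would like to have such inequalities, and the underlying isoperimetric theorem, for \emph{every} convex measure. The first obstacle is that the KLS statement becomes false.

\begin{example}\label{ex:student}
Let $G$ be a standard Gaussian vector in $\R^n$, and let $\chi_r^2$ be an independent chi-square variable with $r$ degrees of freedom. The density of $X=G/\chi_r$ is proportional to $(1+|x|^2)^{-(n+r)/2}$, so its law $\mu$ is a convex measure of index $r$. Fix $r$. The one-dimensional marginals of $\mu$ do not depend on $n$, so neither do the boundary measures of half-spaces. On the other hand, $|X|/\sqrt n$ converges in law to $1/\chi_r$. Hence there are balls $B$ with $s(B)\ge\frac13$ and $\mu^+(B)=O(1/\sqrt n)$.
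\end{example}

Our main theorem says that nothing worse can happen. Once half-spaces are replaced by balls, of which they are limits, the statement holds in all of Borell's class.

\begin{thm}\label{thm:balls}
There are universal constants $c,C>0$ such that the following holds for every convex measure $\mu$ on $\R^n$.
\begin{enumerate}
\item For every Borel set $A$ with $s(A)\ge\frac13$ there is a Euclidean ball $B$ with
\[
s(B)\ge c\qquad\text{and}\qquad\mu^+(B)\le C\mu^+(A).
\]
\item If $\mu$ has index $r\ge1$, then
\[
\inf_{A\text{ Borel}}\frac{\mu^+(A)}{s(A)^{1+1/r}}\ \ge\ c\inf_{B\text{ ball}}\frac{\mu^+(B)}{s(B)^{1+1/r}},
\]
where both infima are over sets with $s>0$.
\end{enumerate}
\end{thm}

No symmetry, position or moment assumption is made, and the constants depend on neither $n$ nor $\alpha$. The exponent $1+\frac1r$ cannot be lowered, as large balls in Example \ref{ex:student} show.

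We will deduce Theorem \ref{thm:balls} from a statement about Lipschitz functions. For $0<p\le\frac12$, let $w_p(\mu)$ be the least $w$ such that every $1$-Lipschitz function $\psi$ satisfies $\mu(\psi\in J)\ge1-p$ for some closed interval $J$ of length $w$. This is Gromov's observable diameter. The corresponding quantity for distance functions is
\[
b_q(\mu)=\sup\left\{R_2-R_1:\ \begin{array}{c}\mu(|x-z|\le R_1)\ge q\text{ and }\mu(|x-z|\ge R_2)\ge q\\ \text{for some }z\in\R^n\end{array}\right\}.
\]

\begin{thm}\label{thm:lip}
For every $0<p\le\frac12$ there are $q>0$ and $C_p>0$, depending only on $p$, such that every convex measure satisfies
\[
w_p(\mu)\le C_p\,b_q(\mu).
\]
\end{thm}

In words, no Lipschitz function fluctuates much more than the distance to a well chosen point. The range of $\alpha$ is essentially the largest possible: the theorem fails for $\alpha=-\frac{1+\varepsilon}n$, for any fixed $\varepsilon>0$ (see Example \ref{ex:sharp}). The link to isoperimetry is the following.

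\begin{prop}\label{prop:iso}
Let $\mu$ be a convex measure of index $r$, and put $w=w_{1/100}(\mu)$.
\begin{enumerate}
\item If $s(A)\ge\frac13$, then $\mu^+(A)\ge c/w$.
\item If $r\ge1$, then $\mu^+(A)\ge\frac cw\,s(A)^{1+1/r}$ for every Borel set $A$.
\end{enumerate}
\end{prop}

\begin{proof}[Proof of the reduction]
Apply Theorem \ref{thm:lip} with $p=\frac1{100}$. It gives $z$ and $R_1<R_2$ with $R_2-R_1\ge cw$, such that $s(B(z,R))\ge q$ for all $R\in[R_1,R_2]$. The function $R\mapsto\mu(B(z,R))$ is increasing and takes values in $[0,1]$. So at some point of $(R_1,R_2)$ it has a derivative which is at most $1/(R_2-R_1)$. The corresponding ball satisfies $s(B)\ge q$ and $\mu^+(B)\le C/w$. Both parts of Theorem \ref{thm:balls} now follow from Proposition \ref{prop:iso}.
\end{proof}

Let us compare these results with earlier work. Bobkov \cite{Bobkov07} proved an isoperimetric inequality for convex measures in which the role of $w$ is played by the median of $|x|$, and Bobkov and Ledoux \cite{BL} proved the matching weighted Poincar\'e inequality. See also \cite{CDV} for a bound in terms of the diameter. For isotropic measures the length scale in these results is $\sqrt n$. We will replace it by $\sqrt{1+n/r}$, which is optimal. This also gives the optimal order for the variance of $|X|$; thin shell estimates for convex measures were first proved by Fradelizi, Gu\'edon and Pajor \cite{FGP}.

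The KLS theorem is used as a black box, and we do not give a new proof of it. The principle behind Proposition \ref{prop:iso}, that under convexity assumptions concentration implies isoperimetry, is due to E.~Milman \cite{Mil09,Mil17}. We prove the version we need by Klartag's needle method \cite{Klartag}. The new ingredient is Theorem \ref{thm:lip}.

Section \ref{sec:proof} contains the proof of Theorem \ref{thm:lip}. In Section \ref{sec:poincare} we prove Proposition \ref{prop:iso} and the Poincar\'e inequalities.

\section{\label{sec:proof}Proof of Theorem \ref{thm:lip}}

We will use four standard facts on log-concave densities. For the first three see \cite{BGVV}, and for the last one see \cite{Borell73}.
\begin{enumerate}
\item[(L1)] Marginals of log-concave functions are log-concave.
\item[(L2)] Let $\xi$ be a real random variable with log-concave density $g$, mean $m$ and standard deviation $d$. Then $g\le1/d$ and $g\le e\,g(m)$, and both $\PP(\xi\le m)$ and $\PP(\xi\ge m)$ are at least $1/e$. In particular, both $\PP(\xi\le m-d/10)$ and $\PP(\xi\ge m+d/10)$ are at least $1/4$.
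\item[(L3)] A log-concave density on $\R$ or $\R^2$ with mean zero and identity covariance is bounded by $Ce^{-c|x|}$.
\item[(L4)] If $g$ is log-concave on $(0,\infty)$, then $k\mapsto\frac1{\Gamma(k)}\int_0^\infty t^{k-1}g(t)\,dt$ is log-concave on $(0,\infty)$.
\end{enumerate}
The proof has several parts. Parts 2 and 3 settle the case $r\ge1$, and parts 4--6 the case $0\le r<1$.

\subsection*{1. Adding a dimension}

Let $\mu$ have density proportional to $V^{-\beta}$, where $\beta=n+r$. Consider the usual homogenization
\[
U(y,t)=t\,V(y/t),
\]
which is a convex function on $\R^n\times(0,\infty)$. For every measurable $\Phi\ge0$, the substitution $y=tx$ gives
\begin{align*}
\iint\Phi(y/t)\,t^{r-1}e^{-U(y,t)}\,dy\,dt&=\int\Phi(x)\int_0^\infty t^{\beta-1}e^{-tV(x)}\,dt\,dx\\
&=\Gamma(\beta)\int\Phi\,V^{-\beta}.
\end{align*}
Let $\nu$ be the probability measure with density proportional to $t^{r-1}e^{-U(y,t)}$. We have just seen that if $(Y,T)$ has law $\nu$, then
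\[
X=Y/T
\]
has law $\mu$. This is a general version of the classical representation in Example \ref{ex:student}.

We have two normalizations at our disposal. Multiplying $V$ by a constant does not change $\mu$, and rescales the pair $(Y,T)$. Replacing $X$ by $X-z$ changes neither $w_p$ nor $b_q$, and replaces $Y$ by $Y-zT$.

\subsection*{2. Lipschitz functions, when $r\ge1$}

In this case $\nu$ is log-concave, and hence so are $Y$ and $T$. Normalize so that $\E T=1$ and $\E Y=0$, and define
\[
\sigma^2=\|\Cov Y\|_{\mathrm{op}},\qquad\rho^2=\E|Y|^2,\qquad\delta^2=\Var T .
\]
By (L1), the density of $T$ is $t^{r-1}$ times a log-concave function. Using (L4) at $k=r,r+1,r+2$ we get $\E T^2\le1+\frac1r$, that is,
\begin{equation}\label{eq:delta}
\delta\le1/\sqrt r\le1 .
\end{equation}
By (L3), the density of $T$ is at most $C\delta^{-1}e^{-c/(2\delta)}\le C'$ on $(0,\frac12]$. Thus $\PP(T\le a)\le Ca$ for all $a>0$.

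Now let $\psi$ be $1$-Lipschitz. Then
\[
|\psi(X)-\E\psi(Y)|\le|\psi(Y)-\E\psi(Y)|+\frac{|Y|\cdot|T-1|}{T}.
\]
The KLS theorem gives $\Var\psi(Y)\le25\sigma^2$. So if $M$ is large enough in terms of $p$, each of the four events
\[
|\psi(Y)-\E\psi(Y)|>M\sigma,\qquad|Y|>M\rho,\qquad|T-1|>M\delta,\qquad T<1/M
\]
has probability at most $p/4$. We conclude that
\begin{equation}\label{eq:upper}
w_p(\mu)\le C_p(\sigma+\delta\rho).
\end{equation}

\subsection*{3. Distance functions, when $r\ge1$}

We now show that both terms in \eqref{eq:upper} are detected by distance functions.

Choose a unit vector $\theta$ with $\Var\langle Y,\theta\rangle=\sigma^2$. Since $\PP(T\ge8)\le\frac18$, fact (L2) gives
\begin{equation}\label{eq:linear}
\PP(\langle X,\theta\rangle\le0)\ge\frac18,\qquad\PP\left(\langle X,\theta\rangle\ge\frac\sigma{80}\right)\ge\frac18 .
\end{equation}
As $k\to\infty$ we have $|x+k\theta|-k\to\langle x,\theta\rangle$ for every $x$. Therefore $b_{1/9}(\mu)\ge\sigma/80$.

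Assume next that $\delta\rho\ge2000\sigma$, and put $m=\E|Y|$. By the KLS theorem $\Var|Y|\le25\sigma^2$. Since $\rho\ge2000\sigma$, this implies $m\ge\rho/2$. It also implies that $\bigl||Y|-m\bigr|\le20\sigma$ with probability at least $\frac{15}{16}$. By (L2), each of the events $T\ge1$ and $T\le1-\delta/10$ has probability at least $\frac14$. Hence each of the events
\[
|X|\le m+20\sigma,\qquad|X|\ge(m-20\sigma)\left(1+\frac\delta{10}\right)
\]
has probability at least $\frac18$. The difference between these two radii is at least $\delta\rho/20-42\sigma\ge\delta\rho/40$.

Combining the two estimates, we always have
\begin{equation}\label{eq:lower}
b_{1/9}(\mu)\ge c(\sigma+\delta\rho).
\end{equation}
Together with \eqref{eq:upper}, this proves the theorem for $r\ge1$, with $q=\frac19$.

\subsection*{4. A reference measure, when $r<1$}

From now on $0\le r<1$. The measure $\nu$ need not be log-concave any more, and $T$ may be spread over arbitrarily many scales. We will compare $\nu$ with a log-concave measure.

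First note that $\inf V>0$. Indeed, choose $v$ such that $K=\{V\le v\}$ has positive volume. If $\inf V=0$, then by convexity $\{V\le2\lambda v\}$ contains a translate of $\lambda K$ for every $0<\lambda<1$. Since $\beta\ge n$, this would force $\int V^{-\beta}=\infty$.

It follows that $V^{-(n+1)}$ is integrable. Let $\mu_0$ be the corresponding convex measure of index $1$. Its lift $\nu_0$ has the log-concave density $\mathrm{const}\cdot e^{-U}$. Write $\E_0$ for expectation under $\nu_0$. This time we normalize so that $\E_0T=1$ and $Y$ is uncorrelated with $T$ under $\nu_0$, and we put $\rho^2=\E_0|Y|^2$. By Jensen's inequality,
\begin{equation}\label{eq:density}
d\nu=\frac{T^{r-1}}Z\,d\nu_0,\qquad Z=\E_0T^{r-1}\ge1 .
\end{equation}

We will need the following estimate, whose proof is postponed to part 7.

\begin{lem}\label{lem:small}
For $0<a\le\frac12$ and $0<\varepsilon\le\frac14$ we have
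\[
\nu_0(T\le a,\ |Y|\le\varepsilon\rho)\le Ca\varepsilon .
\]
\end{lem}

Fix a small number $0<\tau\le\frac1{16}$, depending only on $p$, to be chosen in part 6. There are two cases, according to the value of $\nu(T\le\tau)$.

\subsection*{5. The case $\nu(T\le\tau)<p/2$}

Here $\mu$ is comparable to $\mu_0$. On $\{T>\tau\}$ we have $T^{r-1}\le1/\tau$. So by \eqref{eq:density}, every Borel set $E\subseteq\R^n$ satisfies $\mu(E)\le\frac p2+\frac1\tau\mu_0(E)$. Therefore
\[
w_p(\mu)\le w_{p\tau/2}(\mu_0).
\]

For the other direction, $\frac12\le\nu(T>\tau)\le\frac1{\tau Z}$ gives $Z\le2/\tau$. If $\mu_0(E)\ge\frac19$, then $\nu_0(X\in E,\ T\le18)\ge\frac1{18}$ by Markov's inequality. On this event $T^{r-1}\ge\frac1{18}$, so $\mu(E)\ge\tau/648$. Therefore
\[
b_{\tau/648}(\mu)\ge b_{1/9}(\mu_0).
\]
Since the theorem holds for $\mu_0$ with $q=\frac19$, it holds for $\mu$ with $q=\tau/648$.

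\subsection*{6. The case $\nu(T\le\tau)\ge p/2$}

Here we will see that the fluctuations of $|X|$ are as large as $|X|$ itself. Choose $a\le\tau$ with $\nu(T\le a)=p/2$, and put $R_0=\rho/\sqrt a$.

We first claim that $|X|$ is often larger than $R_0$. Put $a_k=2^{-k}a$. On the event $\{a_{k+1}<T\le a_k,\ |X|\le R_0\}$ we have $|Y|\le2^{-k}\sqrt a\,\rho$ and $T^{r-1}\le2/a_k$. By \eqref{eq:density} and Lemma \ref{lem:small},
\[
\nu(T\le a,\ |X|\le R_0)\le\sum_{k\ge0}\frac2{a_k}\cdot Ca_k2^{-k}\sqrt a\le4C\sqrt\tau .
\]
For $\tau$ small enough the right hand side is at most $p/4$, and then
\begin{equation}\label{eq:far}
\mu(|x|\ge R_0)\ge p/4 .
\end{equation}

Next we claim that $|X|$ is often smaller than $R_0/2$. Let $g$ be the density of $T$ under $\nu_0$. It is log-concave with mean $1$, so for $0<t_1<t_2\le1$ fact (L2) gives
\[
g(t_2)\ge\min\{g(t_1),g(1)\}\ge g(t_1)/e .
\]
Under $\nu$, the density of $\log T$ at the point $\log t$ is $t^rg(t)/Z$, and this function of $t$ satisfies the same inequality. On the logarithmic scale, $[a,a^{1/8}]$ is seven times as long as $[a^{1/8},1]$. Hence $\nu(a\le T\le a^{1/8})\le7e\,\nu(T\ge a^{1/8})$. As $\nu(T\ge a)\ge\frac34$, we get
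\[
\nu(T\ge a^{1/8})\ge\frac1{30}.
\]
On the other hand, by \eqref{eq:density} and Markov's inequality,
\[
\nu\left(T\ge a^{1/8},\ |X|>\frac{R_0}2\right)\le a^{-1/8}\,\nu_0\left(|Y|\ge\frac{\rho\,a^{-3/8}}2\right)\le4a^{5/8}.
\]
For $\tau$ small enough this is at most $\frac1{60}$, and then
\begin{equation}\label{eq:near}
\mu(|x|\le R_0/2)\ge\frac1{60}.
\end{equation}

By \eqref{eq:far} there is $R\ge R_0$ with $\mu(|x|\ge R)=p/4$. A $1$-Lipschitz function oscillates by at most $2R$ on $B(0,R)$, so $w_p(\mu)\le2R$. By \eqref{eq:near}, we have $b_q(\mu)\ge R/2$ for $q=\min\{\frac p4,\frac1{60}\}$. Since $b_q$ only increases when $q$ decreases, the smallest of our three values of $q$ works in all cases. This proves Theorem \ref{thm:lip}.

\subsection*{7. Proof of the lemma}

\begin{proof}[Proof of Lemma \ref{lem:small}]
Call the event in question $E$, and assume $\nu_0(E)>0$. We have
\[
\sum_{i=1}^n\E_0(Y_i^2\mid E)\le\varepsilon^2\rho^2=\varepsilon^2\sum_{i=1}^n\E_0Y_i^2 .
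\]
So for some $i$ we have $\E_0(Y_i^2\mid E)\le\varepsilon^2v^2$, where $v^2=\E_0Y_i^2$. By Markov's inequality,
\[
\nu_0(E)\le\tfrac43\,\nu_0(T\le a,\ |Y_i|\le2\varepsilon v).
\]
The rectangle on the right has area $4a\varepsilon v$. It is therefore enough to bound the density of $(T,Y_i)$ by $C/v$ on the set $\{t\le\frac12,\ |y|\le\frac v2\}$.

Let $m$ and $d$ be the mean and standard deviation of $Y_i$, and let $\delta$ be the standard deviation of $T$. Since $T$ and $Y_i$ are uncorrelated, (L1) and (L3) bound their joint density by
\[
C\cdot\frac{e^{-c|t-1|/\delta}}\delta\cdot\frac{e^{-c|y-m|/d}}d .
\]
For $t\le\frac12$ the first fraction is at most $C$, whatever $\delta$ is. If $|m|\le\frac34v$, then $d^2=v^2-m^2\ge\frac7{16}v^2$, and the second fraction is at most $C/v$. If $|m|>\frac34v$, then $|y-m|\ge\frac v4$, and the second fraction is again at most $C/v$.
\end{proof}

We end this section by showing that the assumption $\alpha\ge-\frac1n$ is needed.

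\begin{example}\label{ex:sharp}
Write $n=k+m$ with $k\le m$. Let $X'$ be uniform in the centered ball of radius $k^{1/4}$ in $\R^k$, and let $X''=G/(\sqrt m\,\chi_5)$ be an independent vector in $\R^m$. The density of $X=(X',X'')$ is $\alpha$-concave for $\alpha=-\frac1{n-k+5}$.

We have $\Var|X|^2\le C$, $\E|X|^2\ge\sqrt k/3$ and $\|\Cov X\|_{\mathrm{op}}\le1/\sqrt k$. Hence for every $z$,
\[
\Var|X-z|\le\frac{\Var|X-z|^2}{\E|X-z|^2}\le\frac{C(1+|z|^2/\sqrt k)}{\sqrt k/3+|z|^2}\le\frac{C'}{\sqrt k}.
\]
So $b_q\to0$ as $k\to\infty$, for every fixed $q$. However, the $1$-Lipschitz function $|X''|$ converges in law to $1/\chi_5$, so $w_p$ stays bounded away from zero. Thus Theorem \ref{thm:lip} fails as soon as $n-\beta\to\infty$.
\end{example}

\section{\label{sec:poincare}Poincar\'e inequalities for $\alpha$-concave functions}

To pass from Lipschitz functions to sets we use the decomposition of $\R^n$ into transport rays. The following is the Euclidean case of the main results of Klartag in \cite{Klartag}, which build on work of Caffarelli, Feldman and McCann \cite{CFM}.

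\begin{thm*}[Needle decomposition]
Let $n\ge2$, and let $F$ be an integrable, compactly supported function on $\R^n$ with $\int F=0$. Then there are a $1$-Lipschitz function $u$, a partition of $\R^n$ (up to a null set) into points and intervals $I_\omega$, and a disintegration of Lebesgue measure into measures $\lambda_\omega$ on $I_\omega$, such that for almost every $\omega$:
\begin{enumerate}
\item $\int F\,d\lambda_\omega=0$.
\item If $I_\omega$ is an interval, then $u$ is an arclength parameter on it, and $\lambda_\omega$ has density $\ell^{n-1}$ for a positive concave function $\ell$.
\end{enumerate}
\end{thm*}

On each needle we will use the following lemma.

\begin{lem}\label{lem:line}
Let $r\ge0$, and let $h$ be a probability density on $\R$ such that $h^{-1/(r+1)}$ is convex. Assume $\int_Jh\ge\frac{24}{25}$ for an interval $J$ of length $w$. Let $m$ be the median of $h$, and put
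\[
Q(x)=\min\left\{\int_{-\infty}^xh,\ \int_x^\infty h\right\}.
\]
Then $h(x)\ge\left(Q(x)-\frac1{25}\right)/w$ for all $x$. If $r\ge1$ and $Q(x)>0$, then also
\[
h(x)\ge\frac{Q(x)^{1+1/r}}{2w}\qquad\text{and}\qquad\frac{Q(x)}{h(x)}\le2w+\frac{|x-m|}r .
\]
\end{lem}

\begin{proof}
The part of $J$ on either side of $x$ has mass at least $Q(x)-\frac1{25}$. So on both sides of $x$ there are points where $h\ge(Q(x)-\frac1{25})/w$. As $h$ is quasi-concave, the first claim follows. In particular $h(m)\ge\frac1{4w}$.

For the other claims we may assume $x\ge m$. By Borell's theorem, the function $D(x)=\left(\int_x^\infty h\right)^{-1/r}$ is convex. Hence
\[
\frac{h(x)}{Q(x)^{1+1/r}}=rD'(x)\ge rD'(m)\ge2h(m)\ge\frac1{2w}.
\]
Convexity also gives $D(x)\le D(m)+(x-m)D'(x)$, and therefore
\[
\frac{Q(x)}{h(x)}=\frac{D(x)}{rD'(x)}\le\frac{D(m)}{rD'(m)}+\frac{x-m}r=\frac1{2h(m)}+\frac{x-m}r.\qedhere
\]
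\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:iso}]
We may assume $0<\mu(A)<1$. Let $\bar\mu$ be $\mu$ conditioned on a large ball centered at the origin, of measure at least $\frac12$. This is again a convex measure of index $r$; call its density $V^{-\beta}$. Put $\bar s=\min\{\bar\mu(A),1-\bar\mu(A)\}$. We have $\bar\mu^+(A)\le2\mu^+(A)$, and $\bar s\to s(A)$ as the ball grows. So it suffices to bound $\bar\mu^+(A)$ from below when $\bar s>0$.

Apply the needle decomposition to $F=(\mathbf 1_A-\bar\mu(A))V^{-\beta}$. Since $F\ne0$ almost everywhere with respect to $\bar\mu$, the needles which are points carry no $\bar\mu$-mass. Multiplying $\lambda_\omega$ by $V^{-\beta}$ and normalizing, we can write $\bar\mu=\int\mu_\omega\,d\pi(\omega)$. Here $\pi$ is a probability measure, and $\mu_\omega$ is a probability measure on an interval $I_\omega$ with $\mu_\omega(A)=\bar\mu(A)$. We parametrize $I_\omega$ by $u$. The density $h$ of $\mu_\omega$ is proportional to $\ell^{n-1}V^{-\beta}$, so
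\[
h^{-1/(r+1)}=\mathrm{const}\cdot V^{1+\gamma}\ell^{-\gamma},\qquad\gamma=\frac{n-1}{r+1}.
\]
This function is convex, because $(v,l)\mapsto v^{1+\gamma}l^{-\gamma}$ is convex, increasing in $v$ and decreasing in $l$. (For $n=1$ take a single needle, and $u(x)=x$.)

By the definition of $w$, there is an interval $J$ of length $w$ with $\bar\mu(u\notin J)\le\frac1{50}$. Call a needle \emph{good} if $\mu_\omega(u\notin J)\le\frac1{25}$. The good needles have $\pi$-measure at least $\frac12$, and Lemma \ref{lem:line} applies to each of them.

Fix a good needle and a continuous function $W>0$ on $\R^n$. We claim that there is a point $x\in I_\omega$ with $Q(x)\ge\bar s/3$ and
\begin{equation}\label{eq:boundary}
\liminf_{\varepsilon\to0^+}\frac1\varepsilon\int_{A_\varepsilon\setminus A}W\,d\mu_\omega\ge W(x)h(x).
\end{equation}
Let $A'$ be the closure of $A\cap I_\omega$. If $\mu_\omega(A'\setminus A)>0$, the left hand side is infinite. Otherwise, the interval $\{Q>\bar s/3\}$ has measure $1-\frac23\bar s$, so it meets both $A'$ and its complement. It therefore contains an endpoint $x\in A'$ of a component of that complement. For small $\varepsilon$, the set $A_\varepsilon\setminus A$ contains an interval of length $\varepsilon$ adjacent to $x$. Since $h$ is continuous at $x$, the claim follows.

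Now take $W=1$. If $\bar s\ge0.3$, then $Q(x)\ge0.1$ and Lemma \ref{lem:line} gives $h(x)\ge0.06/w$. If $r\ge1$, it gives $h(x)\ge\bar s^{1+1/r}/(18w)$. Integrating \eqref{eq:boundary} over the good needles and using Fatou's lemma, we obtain both statements.
\end{proof}

Choosing a different weight in the same argument gives a Poincar\'e inequality.

\begin{thm}\label{thm:poincare}
Let $\mu$ be a convex measure of index $r\ge1$, and let $R$ be the median of $|x|$. Then for a universal $q>0$ and every smooth $\psi:\R^n\to\R$,
\[
\Var_\mu\psi\le C\int\left(b_q(\mu)^2+\frac{R^2+|x|^2}{r^2}\right)|\nabla\psi(x)|^2\,d\mu(x).
\]
The same holds with $w=w_{1/100}(\mu)$ in place of $b_q(\mu)$.
\end{thm}

\begin{proof}
By Theorem \ref{thm:lip} it is enough to prove the version with $w$. Keep the notation of the previous proof, and take
\[
W(x)=w+\frac{R+|x|}r .
\]
Since $\bar\mu(|x|\le R)\ge\frac12$, there is a point $x_0$ with $|x_0|\le R$ and $u(x_0)\in J$. The median $m$ of a good needle also lies in $J$. Hence $|u(x)-m|\le|x|+R+w$ on this needle, and Lemma \ref{lem:line} gives $Q\le3Wh$. By \eqref{eq:boundary} and Fatou's lemma, the finite measure $W\bar\mu$ satisfies
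\[
(W\bar\mu)^+(A)\ge\tfrac1{18}\min\{\bar\mu(A),1-\bar\mu(A)\}
\]
for every Borel set $A$.

The rest is Cheeger's classical argument. Let $\varphi\ge0$ be a $C^1$ function with $\bar\mu(\varphi>0)\le\frac12$. By the co-area inequality (see \cite{BH}),
\[
\int|\nabla\varphi|\,W\,d\bar\mu\ge\int_0^\infty(W\bar\mu)^+(\varphi>t)\,dt\ge\frac1{18}\int\varphi\,d\bar\mu .
\]
Let $M$ be a median of $\psi$ under $\bar\mu$. Apply this to $\varphi=(\psi-M)_+^2$ and $\varphi=(\psi-M)_-^2$, add, and use the Cauchy--Schwarz inequality. We get
\[
\Var_{\bar\mu}\psi\le\int(\psi-M)^2d\bar\mu\le36^2\int W^2|\nabla\psi|^2d\bar\mu .
\]
Finally write $\Var_{\bar\mu}\psi=\frac12\iint(\psi(x)-\psi(y))^2d\bar\mu\,d\bar\mu$, and let the ball defining $\bar\mu$ grow to $\R^n$.
\end{proof}

For isotropic measures all of the quantities above can be estimated explicitly.

\begin{cor}\label{cor:isotropic}
Let $X$ have mean zero and identity covariance, and assume its law $\mu$ is a convex measure of index $r>2$. Then for every smooth $\psi$ and every Borel set $A$,
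\begin{align*}
\Var_\mu\psi&\le C\int\left(1+\frac nr+\frac{|x|^2}{r^2}\right)|\nabla\psi|^2\,d\mu,\\
\mu^+(A)&\ge\frac c{\sqrt{1+n/r}}\;s(A)^{1+1/r}.
\end{align*}
In particular, $\Var\psi(X)\le C\left(1+\frac nr\right)$ for every $1$-Lipschitz $\psi$, such as $\psi(x)=|x|$.
\end{cor}

\begin{proof}
Let $\sigma,\rho,\delta$ be as in part 2 of Section \ref{sec:proof}. By \eqref{eq:linear} we have $1=\Var\langle X,\theta\rangle\ge c\sigma^2$. Also $\rho\le\sigma\sqrt n$, and $\delta\le1/\sqrt r$ by \eqref{eq:delta}. So \eqref{eq:upper} gives $w\le C\sqrt{1+n/r}$. Since $R^2\le2n$, the two inequalities follow from Theorem \ref{thm:poincare} and Proposition \ref{prop:iso}. The last statement follows by approximation, as $\E|X|^2=n$.
\end{proof}

\begin{rem}
These bounds have the right order in both $n$ and $r$. Take $X=\sqrt{r-2}\,G/\chi_r$, which is isotropic. Linear functionals have variance $1$, while $\Var|X|\ge cn/r$. Similarly, a half-space or a ball with $s\ge c$ has boundary measure at most $C/\sqrt{1+n/r}$. Finally, suppose a Poincar\'e inequality holds for $X$ with a weight $a+b|x|^2$. Testing it on $(1+|x|^2)^{k/2}$ and letting $k\uparrow r/2$ gives $b\ge4/r^2$. We have not tried to find the best universal constants.
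\end{rem}

For $\alpha\ge-\frac1{2n}$ we have $r\ge n$, and the dimension disappears from Corollary \ref{cor:isotropic} altogether. So in this range every isotropic $\alpha$-concave density satisfies a dimension-free weighted Poincar\'e inequality, as the function $G_\alpha$ of \cite{Rotem} does. Letting $r\to\infty$ we get back the KLS theorem, up to the value of the constant.

\end{document}
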